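\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\PGl}{PGl}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\vol}{vol}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Th}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rem}[Prop]{Remark}
\newtheorem*{Main}{Theorem}

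\title{On moduli spaces of sheaves on K3 or abelian surfaces\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any ample divisor on a K3 or abelian surface over an algebraically closed field of any characteristic, we decide when the closure of a moduli space of stable sheaves has a symplectic resolution. For a Mukai vector $v$ of positive square this happens exactly if $v$ is primitive or $v^2=8$. In all other cases we construct a singular $\Q$-factorial terminalisation and show that there is no nonsingular minimal model, projective or not.
\end{abstract}

\section{Introduction}

Does the list of symplectically resolvable moduli spaces of sheaves on a K3 or abelian surface $X$ depend on the characteristic of the ground field? Can a moduli space that is not on the list still be birational to a nonsingular complete symplectic variety, perhaps a nonprojective one?

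Let $H$ be an ample divisor, $M_H(v)$ the moduli space of $H$-semistable sheaves with Mukai vector $v$, and $M^s_H(v)$ its stable locus. Write $v=mw$ with $w$ primitive, and assume $w^2>0$.

Over $\C$ and for general $H$ the list is well known. The space $M_H(v)$ is nonsingular if $m=1$ \cite{Mu}, and it has a symplectic resolution if $v^2=8$ \cite{OG,LS}. Otherwise it is singular, locally factorial and terminal by Kaledin, Lehn and Sorger \cite{KLS}. Zowislok \cite{Z} passed to arbitrary $H$ by constructing terminalisations of $\overline{M^s_H(v)}$. If $w$ has rank $r\ge2$, his nonexistence statement assumes $w^2>\varphi(r)$, where $\varphi(r)$ grows like $2r^3$. Over $\C$ this assumption can be removed by Yoshioka's work on twisted stability \cite{Y2}, and we claim no novelty for that. See also \cite{AS} for nongeneral $H$.

The proofs of terminality and nonexistence rest on theorems on complex symplectic singularities such as \cite{Na1,Na2}, which need characteristic zero and, in part, projectivity. In positive characteristic the nonsingular moduli spaces have been studied \cite{FL,FHL}, and O'Grady's resolution for abelian surfaces was constructed in odd characteristic \cite{FLZ}. Our result has no condition on the characteristic, the rank or the ample divisor:

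\begin{Main}
Let $X$ be a K3 or abelian surface over an algebraically closed field, $H$ an ample divisor, and $v=mw$ with $w$ primitive and $w^2>0$. Assume that $M^s_H(v)$ is nonempty. Then it is irreducible, and the following holds.
\begin{enumerate}
\item If $m=1$ or $v^2=8$, then $\overline{M^s_H(v)}$ has a projective symplectic resolution.
\item If $m\ge2$ and $v^2\ne8$, then $\overline{M^s_H(v)}$ has a singular $\Q$-factorial projective symplectic terminalisation. Moreover, no smooth proper algebraic space with nef canonical class is birational to $M^s_H(v)$. In particular, there is no symplectic resolution.
\end{enumerate}
\end{Main}

\begin{proof}
Let $M$ be the moduli space for a general twist of $H$-stability, see section \ref{twists}. It is a normal projective variety by proposition \ref{conn}, and $M\to M_H(v)$ is an isomorphism over $M^s_H(v)$. So $M^s_H(v)$ is irreducible and $M$ maps birationally onto its closure. If $m=1$ then $M$ is nonsingular and symplectic. The other case of item 1 is theorem \ref{ten}. In item 2, $M$ is $\Q$-factorial by proposition \ref{qfact} and terminal by theorem \ref{terminal}. Theorem \ref{nomodel} excludes a nonsingular minimal model, and in particular $M$ is singular.
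\end{proof}

Item 2 is the main point. Even over $\C$ it adds to \cite{KLS,Z}, since it excludes compact non-K\"ahler symplectic manifolds bimeromorphic to the moduli space. For rank two, $c_1=0$ and general $H$, this consequence can also be read off from the work of Choy and Kiem on stringy $E$-functions \cite{CK}.

The proof of item 2 rests on two observations. First, arcs in $M$ lift to the Quot scheme without base change. Counting arcs over finite fields then bounds the discrepancies of $M$ in terms of jet schemes of the Quot scheme. This needs neither linear reductivity nor resolution of singularities. Second, the Brauer class obstructing a universal family is ramified, whereas on a nonsingular minimal model it would be unramified by purity.

Several ingredients are adapted from earlier work. The dimension count and the induction on jets in section \ref{strat} follow Crawley-Boevey \cite{CB} and Budur \cite{Bu}, see also \cite{Ve}. Propositions \ref{conn} and \ref{qfact} follow \cite{KLS}. Integration on a moduli space by means of its stack, and the values of the obstruction class over local fields, appear in \cite{GWZ}. Section \ref{secten} uses the idea of Seshadri and Nori to desingularise by limits of matrix algebras \cite{Se}.

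In positive characteristic we do not prove that $M$ is locally factorial, nor that its 2-form is regular on every nonsingular model. Components of $M_H(v)$ without stable sheaves are not treated.

\section{Notation and conventions}

\subsection{Symplectic varieties}

The ground field $k$ is algebraically closed. A symplectic form is a closed, nowhere degenerate 2-form. Consider a normal variety with such a form on its nonsingular locus. The Pfaffian $\omega$ of the form trivialises the canonical sheaf. The variety is terminal if $\omega$ vanishes along every exceptional prime divisor of every normal variety mapping birationally to it.

A symplectic terminalisation is a proper birational morphism whose source is a terminal variety of this kind. It is a symplectic resolution if the source is nonsingular. Over $\C$ these notions agree with those of \cite{Z} by \cite{Na1}.

\subsection{The Mukai vector}

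Mukai vectors lie in the even lattice $\Z\oplus\NS(X)\oplus\Z$, and $\langle v(E),v(E')\rangle=-\chi(E,E')$. We fix $H$ and $v=mw$ as in the theorem and put $h:=w^2\ge2$. Serre duality gives
\begin{equation}\label{euler}
\ext^1(E,E')=\hom(E,E')+\hom(E',E)+\langle v(E),v(E')\rangle .
\end{equation}
The kernel $\Ext^2(E,E)_0$ of the trace map is dual to $\End(E)/k$. The trace of an obstruction class of $E$ is the corresponding obstruction class of $\det E$ \cite{Mu,Ar}, and it vanishes because the Picard scheme of $X$ is smooth. Hence in every characteristic:

\begin{quote}
(D)\quad The versal deformation space of $E$ is the zero scheme of a formal map $\Ext^1(E,E)\to\Ext^2(E,E)_0$ without linear part, whose quadratic part is $\mu_E(x):=x\cup x$.
\end{quote}

In particular, a simple sheaf $E$ is unobstructed, and the Yoneda product on $\Ext^1(E,E)$ is alternating and nondegenerate. This is Mukai's 2-form. For its closedness see remark \ref{closed}.

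\subsection{General twists}\label{twists}

Let $p_v$ be the reduced Hilbert polynomial of $v$ with respect to $H$. Let $\theta$ be a rational linear form on the Mukai lattice with $\theta(v)=0$.

\begin{Def}
An $H$-semistable sheaf $E$ with reduced Hilbert polynomial $p_v$ and $\theta(v(E))=0$ is $\theta$-semistable if $\theta(v(E'))\le0$ for all subsheaves $0\ne E'\subsetneq E$ with reduced Hilbert polynomial $p_v$. It is $\theta$-stable if these inequalities are strict.
\end{Def}

In positive rank this is the stability of \cite{MW}, called $(H,A)$-stability in \cite{Z}. The $\theta$-semistable sheaves form an abelian category $\mA$ of finite length, which is closed under extensions. From now on stable means $\theta$-stable.

Consider the subsheaves with reduced Hilbert polynomial $p_v$ of the $H$-semistable sheaves with Mukai vector $aw$, $1\le a\le m$. By boundedness they have only finitely many Mukai vectors. We choose $\theta$ nonzero on all of these that are not multiples of $w$. Then for $a\le m$ the stable factors of an object of $\mA$ with Mukai vector $aw$ have Mukai vectors in $\Z w$.

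By proposition \ref{git}, the objects of $\mA$ with Mukai vector $aw$ have a projective moduli space $M(a)$. It is a good quotient of an open subscheme $R(a)$ of a Quot scheme. We write $\pi:R\to M$ for the case $a=m$. On the stable loci, $R^s\to M^s$ is a $\PGl_N$-torsor. We put $Z:=R\setminus R^s$.

\section{A stratification}\label{strat}

In this section we bound the dimensions of the jet schemes of $R$ along $Z$. The induction forces us to treat a second category at the same time.

Given positive integers $a_1,\dots,a_r$, take the quiver with $a_i^2h/2+1$ loops at the vertex $i$ and $a_ia_jh$ arrows from $i$ to $j$ for $i<j$. By a module we mean a representation of the double quiver satisfying the preprojective relation $\sum[x,x^*]=0$. We give a module of dimension vector $(n_i)$ the Mukai vector $\sum n_ia_iw$, and call it stable if it is irreducible. Both (\ref{euler}) and (D) hold for modules, because the preprojective algebra of a connected non-Dynkin quiver is 2-Calabi--Yau over any field \cite{CBK}, and the relation has trace zero.

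Let $E=\bigoplus_{i=1}^r S_i^{\oplus n_i}$ be a sheaf or a module, with $S_i$ stable and pairwise nonisomorphic and $v(S_i)=a_iw$. Choose symplectic bases of $\Ext^1(S_i,S_i)$, and dual bases of $\Ext^1(S_i,S_j)$ and $\Ext^1(S_j,S_i)$. Then $\mu_E^{-1}(0)$ becomes the scheme of modules of dimension vector $(n_i)$ for the above quiver.

Within this section, $R$ denotes either $R(m)$ with the group $G=\Gl_N$, or a scheme of modules with Mukai vector $v$ and fixed dimension vector, with its base change group $G$. In both cases $Z$ is the nonstable locus. Put $d:=\dim G+v^2+1$. At a point $E$ with $g=\dim\End(E)-1$, property (D) says that $R$ is formally cut out of a $(d+g)$-dimensional space by $g$ equations with quadratic part $\mu_E$.

Let $R_\tau$ be the locus of objects whose Jordan--H\"older factors have the type $\tau=(a_i,n_i)_{i=1}^r$. Put $h_i:=a_i^2h$, $g_\tau:=\sum n_i^2-1$ and
$$\Delta_\tau:=\sum_i(n_i-1)\Big(\frac{h_i}2(n_i+2)-n_i-1\Big)+h\sum_{i<j}n_in_ja_ia_j-2(r-1).$$

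\begin{Prop}\label{codim}
One has $\dim R_\tau\le d-g_\tau-\Delta_\tau$. For a nonstable type, $g_\tau\ge1$ and $\Delta_\tau\ge0$, and even $\Delta_\tau\ge2$ if $v^2\ne8$.
\end{Prop}

\begin{proof}
First fix the $S_i$. An object $E$ with these factors has a filtration $0=E_0\subset\dots\subset E_l=E$ in which $E_j/E_{j-1}=S_{i_j}^{\oplus c_j}\ne0$ is a full isotypic component of the socle of $E/E_{j-1}$. There are finitely many possibilities for the sequence $(i_j,c_j)$, and we fix one.

Let $j^+$ be the next index after $j$ with $i_{j^+}=i_j$, and put $c_{j^+}=0$ if there is none. Since $S_{i_j}$ does not occur in between, $\hom(S_{i_j},E/E_j)\le c_{j^+}$. By (\ref{euler}), passing from $E/E_j$ to its extensions by $S_{i_j}^{\oplus c_j}$ therefore raises the dimension of the stack of objects by at most
$$c_j\langle v(S_{i_j}),v(E/E_j)\rangle+c_jc_{j^+}-c_j^2 .$$
The first terms add up to $\frac12(v^2-\sum_jc_j^2h_{i_j})\le\frac12(v^2-\sum_in_ih_i)$. For each $i$, the sum of $c_jc_{j^+}-c_j^2$ over all $j$ with $i_j=i$ is a negative definite integral form, so it is at most $-1$. Finally, $S_i$ moves in a family of dimension $h_i+2$. Thus
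$$\dim R_\tau-\dim G\le\frac{v^2}2+\sum_i\Big(h_i+1-\frac{n_ih_i}2\Big)=v^2+1-g_\tau-\Delta_\tau .$$

Each term of the first sum in $\Delta_\tau$ is nonnegative. For $r\ge3$ we get $\Delta_\tau\ge(r-1)(r-2)\ge2$. For $r=2$ we get $\Delta_\tau\ge hn_1n_2a_1a_2-2\ge0$, which is at least $2$ unless $m=h=2$. For $r=1$ and $n_1\ge2$, either $h_1\ge4$ and $\Delta_\tau\ge5$, or $h_1=h=2$ and $\Delta_\tau=m-1$.
\end{proof}

\begin{Cor}\label{lci}
$R$ is a normal local complete intersection of pure dimension $d$, and the stable locus is dense. If $v^2\ne8$ then $Z$ has codimension at least $3$ and $R$ is locally factorial.
\end{Cor}

\begin{proof}
Every component has dimension at least $d$ by (D). The stable locus is smooth of dimension $d$, and $\dim Z<d$. So $R$ is a local complete intersection with dense stable locus.

A stratum with $g_\tau\ge2$ has codimension at least $2$, and at least $4$ if $v^2\ne8$. If $g_\tau=1$ there are just two factors, and they are distinct. Their nonsplit extensions are simple and thus smooth points. The split ones form a locus of codimension $2a_1a_2h-1$, which is at least $3$, and at least $7$ if $v^2\ne8$. Normality follows from Serre's criterion. A local complete intersection that is regular in codimension $3$ is locally factorial by \cite[XI 3.14]{SGA}.
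\end{proof}

Let $J_nR$ be the scheme of $k[t]/(t^{n+1})$-valued points of $R$.

\begin{Prop}\label{jets}
If $v^2\ne8$ then $\dim (J_nR)|_Z\le(n+1)d-2$ for all $n\ge0$.
\end{Prop}

\begin{proof}
We use induction on $n$, for all the schemes $R$ at once. Note that the claim implies $\dim J_nR\le(n+1)d$, since $R\setminus Z$ is smooth. By proposition \ref{codim} it suffices to show
$$\dim(J_nR)_x\le nd+g_\tau\qquad\text{for }x\in R_\tau .$$
Rescaling $t$ contracts $(J_nR)_x$ to the constant jet. So its dimension is its local dimension at the constant jet, and this is upper semicontinuous in $x$. We may therefore replace $x$ by the polystable object $E$ in its orbit closure. For $n\le1$ the bound is now clear.

Let $n\ge2$. In formal coordinates, $(J_nR)_x$ consists of the solutions $t\xi$ modulo $t^{n+1}$ of the $g_\tau$ equations of $R$. Its tangent cone at the constant jet satisfies the quadratic parts of these conditions, that is, $\mu_E(\xi)\equiv0$ modulo $t^{n-1}$. These quadratic equations define $J_{n-2}C\times\mathbb A^{d+g_\tau}$, where $C$ is the $d$-dimensional product of the module scheme $\mu_E^{-1}(0)$ with an affine space. By induction, the dimension is at most $(n-1)d+d+g_\tau$.
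\end{proof}

\section{Existence of stable sheaves}

The numerical condition in \cite{Z} serves to produce a twisted stable sheaf with Mukai vector $w$. We obtain one by specialisation, using a form of Langton's theorem in which $H$ and $\theta$ need not lift.

The input is Yoshioka's theorem. In characteristic zero and for a general ample divisor, there is a stable sheaf with any given primitive Mukai vector of positive square, provided the rank is positive, or the rank is zero and $c_1$ is effective. See \cite[theorems 0.1 and 8.1]{Y1}, \cite[corollary 3.5]{Y3} and the summary in \cite[section 1.1]{PR}.

\begin{Prop}\label{exist}
$M(1)$ is nonempty.
\end{Prop}

\begin{proof}
Assume first that $L:=c_1(w)$ is ample. In positive rank this is achieved by tensoring with a multiple of $H$ and transporting $\theta$. In rank zero on an abelian surface it is automatic.

Polarised K3 and abelian surfaces lift to characteristic zero \cite{De,NO}. There, the generic points of their moduli spaces have geometric Picard number one. So after extending $k$ there is a lift $\mX$ of $(X,L)$ over a complete discrete valuation ring whose generic fibre has characteristic zero and geometric Picard number one. After a finite extension, the generic fibre carries an $L$-stable sheaf $E$ with Mukai vector $w$.

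All subsheaves of $E$ have $c_1\in\Q L$. For such Mukai vectors, the reduced Hilbert polynomials with respect to $L$ and to $H$ are ordered in the same way. So those of nonzero proper subsheaves are strictly smaller than $p_v$, and lemma \ref{langton} yields a point of $M(1)$.

There remains the case of rank zero on a K3 surface, with $L$ not ample. After tensoring with a multiple of $H$, the Euler characteristic is positive. On Mukai vectors $(0,\xi,\chi)$ with reduced Hilbert polynomial $p_v$, we can write $\theta=\xi.B$ with $B\in\NS(X)_\Q$ and $L.B=0$. In this situation there are only finitely many walls, and semistability persists from a chamber to its closure \cite[lemma 4.1]{Z}. So for small rational $\varepsilon>0$ and $A:=H-\varepsilon B$, an $A$-semistable sheaf with Mukai vector $w$ is $\theta$-semistable. In characteristic zero such a sheaf exists by Yoshioka's theorem and the same lemma.

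In characteristic $p$ it suffices, by Langton's theorem, to lift $X$ together with $L$ and the primitive class $A_0$ on the ray of $A$. By \cite{De} the two classes impose two equations on $\mathrm{Spec}\,W(k)[[t_1,\dots,t_{20}]]$, so each component of their zero scheme has dimension at least $19$. A component contained in characteristic $p$ would be a component of the $19$-dimensional deformation space of $(X,A_0)$ over $k$. But the geometric generic members of that space have Picard number one \cite[theorem 2.9]{Og}. Hence the lift exists.
\end{proof}

\begin{Rem}\label{closed}
On these lifts the relative moduli space of simple sheaves with Mukai vector $v$ is smooth over the base \cite[theorem 1.17]{Mu}. Mukai's form is closed on its generic fibre, hence also on its special fibre.
\end{Rem}

\begin{Prop}\label{conn}
For $1\le a\le m$, the spaces $R(a)$ and $M(a)$ are nonempty, normal and irreducible. The nonstable locus has codimension at least $2$ in $M(a)$.
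\end{Prop}

\begin{proof}
Let $S\in M(1)$. For $a\ge2$, the nonstable locus is the union of the images of $M(b)\times M(a-b)$ for $0<b<a$. They have codimension at least $2b(a-b)h-2\ge2$, and they all contain $S^{\oplus a}$. By induction their union is connected. In view of corollary \ref{lci}, it remains to show that a connected component $Y$ consisting of stable sheaves is all of $M(a)$. We recall the argument of \cite[theorem 4.1]{KLS}, which goes back to Mukai.

$Y$ is smooth and projective of even dimension $\nu=a^2h+2$. Let $\mE$ be the universal family on the $\mu_N$-gerbe over $Y$ given by the quotient stack by $\Sl_N$. We take Chern classes in $\Q_\ell$-cohomology, which the gerbe does not change. For a polystable $E\in M(a)$, represent the relative $R\mathrm{Hom}(E,\mE)$ by a complex of vector bundles
$$K^0\xrightarrow{\alpha}K^1\xrightarrow{\beta}K^2 .$$
By Riemann--Roch, $c:=c(K^1-K^0-K^2)$ does not depend on $E$. Suppose that some $E$ lies outside $Y$. Then the only cohomology of the complex is a vector bundle of rank $\nu-2$, so $c_\nu=0$.

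Now take $E\in Y$. The cokernels of $\beta$ and $\alpha^\vee$ are both the residue field at $E$, since the Kodaira--Spencer map is bijective. Blow up this point, with exceptional divisor $D$. The quotient of $\ker\beta$ by the saturation of the image of $\alpha$ becomes a vector bundle of rank $\nu-2$, with class $K^1-K^0-K^2+\mO_D-\mO_D(D)$. Its total Chern class is $c/(1-D^2)$. As $D\cdot c_i=0$ for $i>0$, its $\nu$-th Chern class is $D^\nu\ne0$, a contradiction.
\end{proof}

\section{The terminalisation}

In this section and the next, $m\ge2$ and $v^2\ne8$. By proposition \ref{conn}, Mukai's form extends to a symplectic form on the nonsingular locus of $M$. Let $\omega$ be its Pfaffian, and put $G:=\PGl_N$.

\begin{Prop}\label{qfact}
$M$ is $\Q$-factorial.
\end{Prop}

\begin{proof}
Let $D\subset M$ be a prime divisor. The closure of $\pi^{-1}(D\cap M^s)$ is Cartier by corollary \ref{lci}, and defines a $G$-linearised line bundle $\mL$. Let $\mathbb G_m$ act on a sum $E'\oplus E''$ by scaling $E'$. Its weight on the fibre of $\mL$ is locally constant on $R(a)\times R(m-a)$, hence constant. The weight vanishes at $S^{\oplus a}\oplus S^{\oplus m-a}$, because $\PGl_m$ has no nontrivial characters. So the automorphism group of any polystable sheaf acts trivially on the fibre of $\mL$.

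Thus $\mL$ has an invariant generator on each closed orbit. By geometric reductivity, a power of this generator extends to an invariant section of some $\mL^{\otimes n}$ over a saturated affine neighbourhood. After shrinking the neighbourhood the section has no zeros. Dividing the canonical section of $\mL^{\otimes n}$ by it gives a local equation of $nD$.
\end{proof}

\begin{Th}\label{terminal}
$M$ is terminal.
\end{Th}

\begin{proof}
Let $f:Y\to M$ be birational with $Y$ normal, let $D\subset Y$ be an exceptional prime divisor, and let $a\in\Z$ be the order of $\omega$ along $D$. We must show $a\ge1$. As $M^s$ is smooth, we may assume $f(D)\cap M^s=\emptyset$. After shrinking, $Y$ is smooth and affine, $D$ is smooth with equation $y$, and $f$ embeds $Y\setminus D$ into $M^s$.

Call an arc or jet of $Y$ transversal if $y$ has order exactly one on it. The scheme $P:=Y\times_MR$ is affine, and it is a $G$-torsor over $Y\setminus D$.

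\emph{Step 1: Transversal arcs over $k$ lift to $P$.} The generic point of such an arc lies in $M^s(k((t)))$. It is represented by a sheaf, since $\Br(k((t)))=0$. By lemma \ref{langton} this sheaf extends to a $\theta$-semistable family over $k[[t]]$. A basis of sections gives an arc of $R$, which has the required image because $M$ is separated.

\emph{Step 2: Choice of a level $n$.} Cover $R$ by finitely many charts, each a complete intersection $\{g_1=\dots=g_c=0\}$ in an open subset of $\mathbb A^{d+c}$. The maximal minors of the Jacobian matrix have common zeros only on $Z$. So on $P$ the ideal they generate contains a power $y^e$, with one $e$ for all charts. Fix $n\ge\max(1,2e)$.

Since $P\to Y$ is smooth outside $y=0$, the Newton lemma \cite[lemme 1]{El} allows us to enlarge $n$ so that the following holds over every field: a transversal arc lifts to $P$ as soon as its $n$-jet does. The bound needed depends only on the power of $y$ contained in the Jacobian ideal of a fixed presentation of $P$ over $Y$.

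The transversal $n$-jets form an irreducible subvariety of codimension one in $J_nY$. By step 1 there is an irreducible locally closed $T\subset J_nP$ that is quasifinite and dominant over it.

Let $\omega_R$ be the product on $R^s$ of $\pi^*\omega$ and an invariant volume form of $G$. On each chart it differs from the residue form $dx/(dg_1\cdots dg_c)$ by a unit, since $R$ is normal and $Z$ has codimension at least two.

All these data are defined over a finitely generated subring of $k$. After localising it, the finitely many properties above hold in every geometric fibre, and so does the bound of proposition \ref{jets} for our $n$. We specialise to a closed point and work over large finite extensions $\mathbb F_q$ of its residue field. Put $\mO:=\mathbb F_q[[t]]$, with Haar measure of total mass one. The constants $c_i>0$ below do not depend on $q$.

\emph{Step 3: A lower bound.} Let $\mathcal C\subset Y(\mO)$ be the set of transversal arcs that lift to $P$, and let $\tilde{\mathcal C}\subset R(\mO)$ be the set of all their lifts. The Lang--Weil estimate for $T$ shows that $\mathcal C$ contains all arcs over at least $c_1q^{(n+1)\dim Y-1}$ jets. So its volume with respect to $|\omega|$ is at least $c_1q^{-a-1}$. Every fibre of $\tilde{\mathcal C}\to\mathcal C$ contains a free $G(\mO)$-orbit, and the volume of $G(\mO)$ tends to $1$. By Fubini's theorem,
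$$\vol_{\omega_R}(\tilde{\mathcal C})\ge c_2\,q^{-a-1}.$$

\emph{Step 4: An upper bound.} An arc $\gamma\in\tilde{\mathcal C}$ is centred in $Z$. Let $J$ be the Jacobian matrix of $g=(g_1,\dots,g_c)$ at $\gamma$. By the choice of $e$ there is a matrix $J'$ over $\mO$ with $JJ'=t^e$. Taylor expansion gives
$$g(\gamma+t^{e+1}x)=t^{e+1}Jx+t^{2e+2}Q(x)=t^{e+1}J\big(x+tJ'Q(x)\big)$$
with $Q$ integral. The map $x\mapsto x+tJ'Q(x)$ is a measure preserving automorphism of $\mO^{d+c}$. So on the ball $B=\gamma+t^{e+1}\mO^{d+c}$ we may regard $g$ as a linear map whose image contains $t^{n+1}\mO^c$. Therefore
$$\vol_{\omega_R}(R(\mO)\cap B)=q^{(n+1)c}\vol\{x\in B\mid g(x)\equiv0\bmod t^{n+1}\}.$$
The right hand side is $q^{-(n+1)d}$ times the number of $n$-jets of $R$ in $B$. Summing over the distinct balls and using proposition \ref{jets}, we get
$$\vol_{\omega_R}(\tilde{\mathcal C})\le q^{-(n+1)d}\,\#(J_nR)|_Z(\mathbb F_q)\le c_3\,q^{-2}.$$

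Letting $q\to\infty$ in the two bounds yields $a\ge1$.
\end{proof}

\section{The obstruction to a universal family}

Let $\alpha\in\Br(M^s)$ be the class of the torsor $R^s\to M^s$. Put $K:=k((s))$ and $F:=K((t))$. The field $K$ is $C_1$, so $\Br(K[[t]])=\Br(K)=0$. The field $F$ is $C_2$ by \cite{Gr}.

\begin{Prop}\label{ramified}
Every nonempty open subset of $M^s$ has an $F$-point at which $\alpha$ is nonzero.
\end{Prop}

\begin{proof}
By Kummer and Artin--Schreier--Witt theory, $K$ has a cyclic extension $K'=k((s'))$ of degree $m$. Let $\phi$ generate its Galois group. Choose an arc in the smooth variety $M(1)$ on which some local coordinate equals $s'$. As $\Br(K')=0$, this gives a stable sheaf $S$ over $K'$. Its conjugates $S_i:=(\phi^i)^*S$, $i\in\Z/m$, are pairwise nonisomorphic.

Consider $E:=\bigoplus S_i$ over $F':=K'((t))$. Let $\Phi$ be the $\phi$-semilinear automorphism of $E$ that shifts the summands cyclically and in addition multiplies one of them by $t$. Then $\Phi^m=t$. In a basis of sections, $\Phi$ defines a cocycle with values in $\PGl_N(F')$. Up to sign its Brauer class is that of the cyclic algebra $(F'/F,\phi,t)$. This class is nonzero, because $t$ is not a norm from the unramified extension $F'$.

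Let $R'$ be the twist of $R_F$ by this cocycle. It maps to $M_F$. If an $F$-point of $R'$ lies over $u\in M^s(F)$, then the torsor $\pi^{-1}(u)$ is the one given by the cocycle, so $\alpha(u)\ne0$. It therefore suffices to show that $R'(F)$ is Zariski dense.

By construction $E$ defines a point $x\in R'(F)$. Its tangent space surjects onto the $F$-form of $\Ext^1(E,E)$ defined by conjugation with $\Phi$. We look for a $\Phi$-invariant $\xi\in\Ext^1(E,E)$ with $\mu_E(\xi)=0$ at which $d\mu_E$ is surjective. By duality, the last condition says that only scalars in $\End(E)$ commute with $\xi$.

If $m\ge3$, let $\xi$ be the sum of the $\Phi$-conjugates of a nonzero element of $\Ext^1(S_0,S_1)$. Then $\xi\cup\xi$ lies in $\bigoplus\Ext^2(S_i,S_{i+2})=0$, and only scalars commute with $\xi$. If $m=2$, then $\mu_E$ restricts to a nondegenerate quadratic form on $\Ext^1(S_0,S_1)\oplus\Ext^1(S_1,S_0)$. This form is defined over $F$ and has $2h\ge8$ variables. It has a nontrivial zero $\xi$ because $F$ is $C_2$.

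By (D), a tangent vector over $\xi$ gives a smooth $F$-point on the blow-up of $R'$ in $x$. This blow-up is irreducible and $F$ is a complete valued field. So its $F$-points are Zariski dense by the implicit function theorem.
\end{proof}

\begin{Th}\label{nomodel}
No smooth proper algebraic space with nef canonical class is birational to $M$.
\end{Th}

\begin{proof}
Suppose that $Y$ is such a space. Choose a normal projective variety $W$ with birational morphisms $f:W\to Y$ and $W\to M$. By theorem \ref{terminal}, the divisor $D_W$ of $\omega$ on $W$ is effective, and its components are exactly the divisors exceptional over $M$. Let $D_Y=f_*D_W$ be the divisor of $\omega$ on $Y$. As $Y$ is smooth, $0\le f^*D_Y\le D_W$. So $f^*D_Y$ is effective, nef and exceptional over $M$, and it vanishes by the negativity lemma.

Hence no prime divisor of $Y$ is exceptional over $M$. Since $M\setminus M^s$ contains no divisor, the birational map is a morphism $Y_0\to M^s$ on an open set $Y_0\subset Y$ whose complement has codimension at least two.

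By purity for the Brauer group \cite{Ce}, the restriction $H^2(Y,\mathbb G_m)\to H^2(Y_0,\mathbb G_m)$ is bijective. This includes $p$-torsion, and it applies to algebraic spaces because it follows from the \'etale local statement. So the pullback of $\alpha$ extends to $Y$.

As $Y$ is proper, every $F$-point of $Y$ extends to a $K[[t]]$-point. Thus $\alpha$ vanishes at all $F$-points of a common open subset of $Y$ and $M^s$. This contradicts proposition \ref{ramified}.
\end{proof}

\section{Moduli spaces of dimension ten}\label{secten}

It remains to treat O'Grady's case. Over $\C$ the following is due to \cite{OG,LS} for general $H$ and to \cite{Z} for twists. The proof below works in every characteristic.

\begin{Th}\label{ten}
If $m=h=2$ then $M$ has a projective symplectic resolution.
\end{Th}

\begin{proof}
\emph{Step 1: The construction.} Choose $n_0$ such that all objects of $\mA$ with Mukai vector $w$ or $v$ are $n_0$-regular. Put $\Gamma(E):=H^0(E(n_0H))$, $\rho:=\dim\Gamma(S)$ for $S\in M(1)$, and $N:=2\rho$. Let $U\subset M(2N)$ be the open set where all stable factors are $n_0$-regular.

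Consider pairs $(T,s)$, where $T\in\mA$ lies over $U$, and $s\in\Gamma(T)$ is not contained in $\Gamma(T')$ for any proper subobject $T'$. They have a fine moduli space $P$, projective over $U$, by proposition \ref{git}. The morphism
$$M^s\to P,\qquad E\mapsto(E\otimes\Gamma(E)^*,\mathrm{id}),$$
is injective on points and on tangent vectors. It lies over the finite injective morphism $M\to U$, $E\mapsto E^{\oplus N}$. So the closure $Y$ of its image is a projective variety of dimension $10$, whose part over the stable points is $M^s$.

We show that $Y$ is nonsingular and symplectic. The birational map from $Y$ to $M$ is then a morphism by Zariski's main theorem.

\emph{Step 2: A quaternion order.} Let $(A,\m)$ be the complete local ring of $Y$ at a point over $S_1\oplus S_2$. It is reduced of pure dimension $10$.

The iterated extensions of $S_1$ and $S_2$ form the category of finite dimensional continuous modules over an algebra $\Lambda$. This is a quotient of the completed path algebra of the Ext-quiver, which has a single vertex if $S_1\cong S_2$. The quadratic parts of the relations are dual to the Yoneda product. So at the vertex of $S_1$ there is a relation $r$ whose quadratic part is the preprojective relation. Since $S_1$ is unobstructed, $r$ vanishes identically if the four loops at this vertex commute and all other arrows are zero.

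On this category the exact functor $\Gamma$ is the sum of $\rho$ copies of the forgetful functor. Let $(T,s)$ be the universal pair over $A$. Then $\Mat_\rho(\Lambda)$ acts on the free $A$-module $\Gamma(T)$ of rank $N^2$. The action commutes with $\End(T)$, and $s$ is a generator. At the generic points of $A$, both $\End(T)$ and its commutant are central simple of dimension $N^2$. Hence evaluation at $s$ identifies the $A$-algebra generated by $\Mat_\rho(\Lambda)$ with $\Gamma(T)$.

This algebra is $\Mat_\rho(B)$, where $B$ is free of rank $4$ over $A$, generated by $\Lambda$, and generically a quaternion algebra. The pair can be recovered from $\Lambda\to B$. So elements of $\m$ generate $\m$ as soon as $\Lambda\to B$ is constant modulo them.

\emph{Step 3: The case $S_1\not\cong S_2$.} For the two idempotents of $\Lambda$, each $e_iBe_j$ is free of rank one. The eight loops act by scalars $u_1,\dots,u_8\in\m$. The other arrows are $\alpha_1a,\alpha_2a$ and $\beta_1b,\beta_2b$, where $a,b$ generate $e_1Be_2$, $e_2Be_1$, and the vectors $(\alpha_i)$, $(\beta_i)$ are unimodular. One has $ab=ce_1$ and $ba=ce_2$ with a nonzerodivisor $c\in\m$. Dividing $r=0$ by $c$ gives
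$$\alpha_1\beta_1+\alpha_2\beta_2\in(u_1,\dots,u_8,c).$$
So $\m$ is generated by the $u_i$, by $c$ and by a local coordinate of $(\beta_1:\beta_2)$. Thus $A$ is regular.

These ten elements are determined by the module $Be_1$. It corresponds to a direct summand of $T$, which is a family of simple sheaves extending the stable family at the generic point. Its Kodaira--Spencer map is injective, hence bijective. So Mukai's form is regular and nondegenerate at our point.

\emph{Step 4: The case $S_1\cong S_2$, the closed fibre.} Now $\Lambda$ has four generators and $r$ lies in the commutator ideal. The algebra $B_0:=B/\m B$ is local. Since $1\wedge b\wedge b^2=0$ for all $b\in B$, every element of the radical of $B_0$ has square zero. So either $B_0$ is an exterior algebra on two generators, or the square of its radical is zero. We exclude the second case.

In that case choose generators $z_1,\dots,z_4$ of $\Lambda$ such that $1,z_1,z_2,z_3$ is a basis of $B$ and $z_4\in\m B$. Let $C:=[B,B]$, the span of the three $[z_i,z_j]$ with $i<j\le3$. As $z_iz_j\in\m B$, the elements $[z_iz_j,z_l]$ and $[z_i,[z_j,z_l]]$ lie in $\m C$. Hence modulo $\m C$ the product $z_i[z_j,z_l]$ equals $[z_j,z_l]z_i$ and is alternating in $i,j,l$.

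Put $\delta:=z_1[z_2,z_3]$. It follows that the commutator ideal of $B$ is $C+A\delta$, and that its products with the radical of $B$ lie in $\m C+A\delta$. This ideal has rank $4$, so the three commutators and $\delta$ form a basis of it. Modulo $\m C+A\delta$, the relation $r$ is a $k$-linear combination of the three commutators. The combination is nonzero because the quadratic part of $r$ is nondegenerate. This is a contradiction.

\emph{Step 5: The case $S_1\cong S_2$, regularity.} We can now choose generators $x,y,z,z'$ of $\Lambda$ such that $1,x,y,xy$ is a basis of $B$ and $z,z'\in\m B$. Then
\begin{gather*}
x^2=t_1x+t_3,\qquad y^2=t_2y+t_4,\qquad xy+yx=t_2x+t_1y+t_5,\\
z=z_0+z_1x+z_2y+z_3xy,\qquad z'=z'_0+z'_1x+z'_2y+z'_3xy,
\end{gather*}
and the thirteen elements $t_i,z_i,z_i'$ generate $\m$.

Regard them for a moment as variables. The first line defines the algebra of two generic $2\times2$ matrices, graded by $\deg x=\deg y=1$. One has $[x,y]x=(t_1-x)[x,y]$, and similarly for $y$. So the commutator ideal is generated by $[x,y]$ as a left ideal, and $r=u\,[x,y]$ with a universal expression $u$. In $B$ the element $[x,y]$ is generically invertible, so $u=0$ there.

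The constant term of $u$ is the coefficient of $[x,y]$ in the quadratic part of $r$, which must therefore vanish. By nondegeneracy, after a linear change of $z,z'$ the quadratic part is $[x,z]+[y,z']+\lambda[z,z']$ with $\lambda\in k$.

Set all variables except $z_2,z_3,z_3'$ equal to zero in $u$. To first order, the quadratic part of $r$ contributes $z_2+z_3x+z_3'y$. The higher terms of $r$ contribute only in degree at least one in $x,y$, and their terms involving $z_3$ or $z'_3$ only in degree at least two. So the coefficients of $1,x,y$ in $u$ have an invertible triangular Jacobian matrix with respect to $z_2,z_3,z_3'$. Hence $\m$ is generated by ten elements, and $A$ is regular.

Finally, the nearby points of $Y$ over the same $S_1^{\oplus2}$ are given by quotients $\Lambda\to B_0$. These depend on the six coordinates $z_i,z_i'$ with $i\ge1$, subject to our three independent equations. As $\dim M(1)=4$, the points treated in this step form a locus of dimension at most $7$. The symplectic form extends over it, and the extension is nondegenerate because its Pfaffian has no divisor of zeros.
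\end{proof}

\vspace{1cm}
\begin{center}\Large\bf Appendix\end{center}
Here we collect the two general facts on $\theta$-semistable sheaves used above.

\section{Semistable reduction}

\begin{Lemma}\label{langton}
Let $V$ be a complete discrete valuation ring with residue field $k$, and $\mX$ a smooth projective $V$-scheme with special fibre $X$. Regard Mukai vectors on the generic fibre as Mukai vectors on $X$ by specialisation. Let $E$ be a pure sheaf on the generic fibre with Mukai vector $aw$. Assume that the Mukai vector of every nonzero subsheaf has reduced Hilbert polynomial at most $p_v$ with respect to $H$, and satisfies $\theta\le0$ in the case of equality. Then $E$ has a flat extension to $\mX$ whose special fibre is $\theta$-semistable.
\end{Lemma}

\begin{proof}
We run Langton's algorithm as in \cite[section 2.B]{HL}, and observe that it uses $H$ and $\theta$ only on the special fibre. Start with a flat extension with pure special fibre. Order the following invariants lexicographically: the nonleading coefficients of the reduced Hilbert polynomial, and then $\theta$ divided by the multiplicity.

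Suppose that the special fibre $E_0$ of an extension $\mE_0$ is semistable for the first $i-1$ invariants. As long as $E_n$ is unstable for the first $i$ invariants, let $B_n\subset E_n$ be its maximal destabilising subsheaf. Put $G_n:=E_n/B_n$ and $\mE_{n+1}:=\ker(\mE_n\to G_n)$. The new special fibre is an extension
$$0\to G_n\to E_{n+1}\to B_n\to0 .$$
It is again pure and semistable for the first $i-1$ invariants. The pair formed by the $i$-th invariant and the multiplicity of $B_n$ does not increase.

Assume that the process does not stop. Then this pair becomes constant. From there on the maps $B_{n+1}\to B_n$ and $G_n\to G_{n+1}$ are injective, and bijective in codimension one on the support. The $G_n$ lie in a common reflexive hull, so eventually both maps are isomorphisms. After renumbering, $\mE_0/\mE_n$ is then flat over $V/\m_V^n$ for all $n$.

By Grothendieck's existence theorem these quotients come from a flat quotient of $\mE_0$. Its kernel gives a subsheaf of $E$ with the Mukai vector of $B_0$, contrary to the assumption. So the process stops, and we pass to $i+1$.
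\end{proof}

\section{The construction of the moduli spaces}

\begin{Prop}\label{git}
For every $a\ge1$, the $\theta$-semistable sheaves with Mukai vector $aw$ form an open subscheme $R(a)$ of a Quot scheme, with a good quotient $M(a)$ that is projective over $M_H(aw)$. The closed orbits are those of polystable sheaves, and over the stable locus the quotient map is a $\PGl_N$-torsor. The pairs of section \ref{secten} have a fine moduli space that is projective over $U$.
\end{Prop}

\begin{proof}
In every characteristic, $M_H(aw)$ is a projective good quotient by $\Gl_N$ of the scheme $R_H$ of $H$-semistable sheaves $E$ with a basis of $H^0(E(nH))$, $n\gg0$ \cite{La}. One-parameter subgroups that have a limit in $R_H$ correspond to weighted filtrations $E_{\ge j}$ by subsheaves with reduced Hilbert polynomial $p_v$.

After scaling, $\theta=\chi(\,\cdot\otimes\vartheta)$ for some $\vartheta\in K(X)$. The determinant line bundle of $-\vartheta$ has weight $-\sum_j\theta(v(E_{\ge j}))$ at the limit. Let $M(a)$ be the relative Proj over $M_H(aw)$ of the algebra of invariant sections of its powers.

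Over affine open subsets of $M_H(aw)$ we apply King's criterion \cite[propositions 2.5 and 2.6]{Ki}, passing to the $\mathbb G_m$-torsor of the line bundle to turn it into a character. A point is semistable if and only if all these weights are nonnegative. Its orbit is closed in the semistable locus if and only if all limits of weight zero lie in the orbit. These conditions are $\theta$-semistability and polystability. On the stable locus $\PGl_N$ acts properly with trivial stabilisers, so the quotient map is a torsor.

For the pairs, apply the same construction over $U$ to the total space of the vector bundle with fibres $\Gamma(T)$, and to the line bundle $\det\Gamma(T)$. A limit exists exactly if $s\in\Gamma(T_{\ge0})$. So semistability and stability both mean that $s$ lies in no proper subobject. Such pairs have no nontrivial automorphisms. Since scalars act on $s$ with weight one, all invariant functions come from $U$, and the quotient is projective over $U$.
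\end{proof}

\begin{thebibliography}{GWZ}
\small
\bibitem[Ar]{Ar} I.~V.~Artamkin, \emph{On deformation of sheaves}, Math. USSR Izv. 32 (1989).
\bibitem[AS]{AS} E.~Arbarello, G.~Sacc\`a, \emph{Singularities of moduli spaces of sheaves on K3 surfaces and Nakajima quiver varieties}, Adv. Math. 329 (2018); \emph{Singularities of Bridgeland moduli spaces for K3 categories: an update}, arXiv:2307.07789.
\bibitem[Bu]{Bu} N.~Budur, \emph{Rational singularities, quiver moment maps, and representations of surface groups}, Int. Math. Res. Not. (2021).
\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003).
\bibitem[CBK]{CBK} W.~Crawley-Boevey, Y.~Kimura, \emph{On deformed preprojective algebras}, J. Pure Appl. Algebra 226 (2022).
\bibitem[\v Ce]{Ce} K.~\v Cesnavi\v cius, \emph{Purity for the Brauer group}, Duke Math. J. 168 (2019).
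\bibitem[CK]{CK} J.~Choy, Y.-H.~Kiem, \emph{Nonexistence of a crepant resolution of some moduli spaces of sheaves on a K3 surface}, arXiv:math/0407100; \emph{On the existence of a crepant resolution of some moduli spaces of sheaves on an abelian surface}, arXiv:math/0505239.
\bibitem[De]{De} P.~Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle}, Lecture Notes in Math. 868 (1981).
\bibitem[El]{El} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).
\bibitem[FHL]{FHL} L.~Fu, X.~Huang, Z.~Li, \emph{Supersingular Tate conjecture for irreducible symplectic varieties of known types: I}, arXiv:2609.38801.
\bibitem[FL]{FL} L.~Fu, Z.~Li, \emph{Supersingular irreducible symplectic varieties}, in: Rationality of varieties, Progr. Math. 342 (2021).
\bibitem[FLZ]{FLZ} L.~Fu, Z.~Li, H.~Zou, \emph{Supersingular O'Grady varieties of dimension six}, Int. Math. Res. Not. (2022).
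\bibitem[Gr]{Gr} M.~J.~Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES 31 (1966).
\bibitem[GWZ]{GWZ} M.~Groechenig, D.~Wyss, P.~Ziegler, \emph{Twisted points of quotient stacks, integration and BPS-invariants}, arXiv:2409.17358.
\bibitem[HL]{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem[Ki]{Ki} A.~D.~King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994).
\bibitem[KLS]{KLS} D.~Kaledin, M.~Lehn, Ch.~Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006).
\bibitem[La]{La} A.~Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. 124 (2004).
\bibitem[LS]{LS} M.~Lehn, Ch.~Sorger, \emph{La singularit\'e de O'Grady}, J. Algebraic Geom. 15 (2006).
\bibitem[Mu]{Mu} S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).
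\bibitem[MW]{MW} K.~Matsuki, R.~Wentworth, \emph{Mumford--Thaddeus principle on the moduli space of vector bundles on an algebraic surface}, Internat. J. Math. 8 (1997).
\bibitem[Na1]{Na1} Y.~Namikawa, \emph{Extension of 2-forms and symplectic varieties}, J. Reine Angew. Math. 539 (2001).
\bibitem[Na2]{Na2} Y.~Namikawa, \emph{On deformations of $\Q$-factorial symplectic varieties}, J. Reine Angew. Math. 599 (2006).
\bibitem[NO]{NO} P.~Norman, F.~Oort, \emph{Moduli of abelian varieties}, Ann. of Math. 112 (1980).
\bibitem[O'G]{OG} K.~G.~O'Grady, \emph{Desingularized moduli spaces of sheaves on a K3}, J. Reine Angew. Math. 512 (1999); \emph{A new six-dimensional irreducible symplectic variety}, J. Algebraic Geom. 12 (2003).
\bibitem[Og]{Og} A.~Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque 64 (1979).
\bibitem[PR]{PR} A.~Perego, A.~Rapagnetta, \emph{Irreducible symplectic varieties from moduli spaces of sheaves on K3 and Abelian surfaces}, arXiv:1802.01182.
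\bibitem[Se]{Se} C.~S.~Seshadri, \emph{Desingularisation of the moduli varieties of vector bundles on curves}, with an appendix by M.~V.~Nori, Proc. Int. Symp. Algebraic Geometry, Kyoto 1977.
\bibitem[SGA2]{SGA} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.
\bibitem[Ve]{Ve} T.~Vernet, \emph{Rational singularities for moment maps of totally negative quivers}, Transform. Groups.
\bibitem[Y1]{Y1} K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).
\bibitem[Y2]{Y2} K.~Yoshioka, \emph{Twisted stability and Fourier--Mukai transform I}, Compositio Math. 138 (2003).
\bibitem[Y3]{Y3} K.~Yoshioka, \emph{Stability and the Fourier--Mukai transform II}, Compos. Math. 145 (2009).
\bibitem[Z]{Z} M.~Zowislok, \emph{On moduli spaces of sheaves on K3 or abelian surfaces}, Math. Z. 272 (2012), arXiv:1104.5629.
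\end{thebibliography}

\end{document}
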